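\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\II}{\mathbb I}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\dv}{\operatorname{div}}

\title{\bf A Short Proof of Wang's Semigroup Characterization of the
Second Fundamental Form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider $L=\Delta+Z$, with $Z$ of class $C^1$, on a compact Riemannian
manifold with boundary. By a theorem of F.-Y. Wang, lower bounds on the
curvature of $L$ and on the second fundamental form are jointly equivalent
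to each of six inequalities for the Neumann semigroup. We reprove this
theorem without pointwise asymptotics of the reflecting diffusion. Once the
inequalities are integrated against a test function, the interior and the
boundary contribute at the same order in time, and Green's formula yields
the two bounds together.
\end{abstract}

\section{Introduction}

This note gives a short proof of the main theorem of Wang \cite{W10}, which
reads a lower bound on the second fundamental form from the Neumann
semigroup. We start from the classical result that it extends.

Let $L=\Delta+Z$, where $Z$ is a $C^1$ vector field. On a closed manifold
the Bakry--\'Emery condition $\Ric-\nabla Z\ge-K$ is equivalent to the
estimate $|\nabla P_tf|\le\e^{Kt}P_t|\nabla f|$ for $P_t=\e^{tL}$. It is also
equivalent to the Poincar\'e and log-Sobolev inequalities for $P_t$, and to
their reverse forms (see \cite{B,Le}). The inequalities come from
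interpolation along the semigroup, and the curvature is recovered by
expanding them at $t=0$.

In what follows $M$ is a smooth compact Riemannian manifold with smooth
boundary $\partial M$, inward unit normal $N$ and second fundamental form
\[
\II(X,Y)=-\langle\nabla_XN,Y\rangle,\qquad X,Y\in T\partial M.
\]
Let $X_t$ be the reflecting $L$-diffusion and $l_t$ its boundary local time.
Thus $l_t$ is a continuous nondecreasing additive functional which grows
only on $\partial M$, and It\^o's formula says that
\[
F(t,X_t)-\int_0^t(\partial_s+L)F(s,X_s)\dd s-\int_0^tNF(s,X_s)\dd l_s
\]
is a martingale for $F\in C^{1,2}([0,T]\times M)$. We regard expectations as
functions of the starting point, so that the Neumann semigroup is
$P_tf=\E f(X_t)$. Put
\[
\Var_t(f)=P_tf^2-(P_tf)^2,\qquad \Ent_t(f)=P_t(f\log f)-(P_tf)\log P_tf.
\]

\begin{thm}[Wang \cite{W10}]\label{T}
Let $K,\sigma\in\R$, and let $\gamma_t=\int_0^t\e^{-2Ks}\dd s$, which equals
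$(1-\e^{-2Kt})/(2K)$ if $K\ne0$. The following are equivalent, where
$(2)$--$(7)$ are required for all $t>0$ and $f\in C^1(M)$, with $f\ge0$ in
$(6)$.
\begin{enumerate}
\item[$(1)$] $\Ric-\nabla Z\ge-K$ on $M$ and $\II\ge-\sigma$ on $\partial M$;
\item[$(2)$] $|\nabla P_tf|\le\e^{Kt}\,\E\big[|\nabla f|(X_t)\e^{\sigma l_t}\big]$;
\item[$(3)$] $|\nabla P_tf|^2\le\e^{2Kt}(P_t|\nabla f|^2)\,\E\e^{2\sigma l_t}$;
\item[$(4)$] $\Ent_t(f^2)\le4\,\E\big[|\nabla f|^2(X_t)
 \int_0^t\e^{2\sigma(l_t-l_{t-s})+2Ks}\dd s\big]$;
\item[$(5)$] $\Var_t(f)\le2\,\E\big[|\nabla f|^2(X_t)
 \int_0^t\e^{2\sigma(l_t-l_{t-s})+2Ks}\dd s\big]$;
\item[$(6)$] $|\nabla P_tf|^2\le\gamma_t^{-2}\Ent_t(f)\,
 \E\big[f(X_t)\int_0^t\e^{2\sigma l_s-2Ks}\dd s\big]$;
\item[$(7)$] $|\nabla P_tf|^2\le\frac12\gamma_t^{-2}\Var_t(f)\,
 \E\int_0^t\e^{2\sigma l_s-2Ks}\dd s$.
\end{enumerate}
\end{thm}

Most of the proof in \cite{W10} is spent on returning to (1). At a fixed
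point the curvature appears at relative order $t$, but the second
fundamental form appears at relative order $\sqrt t$. Each of (3), (5) and
(7) is therefore expanded twice, at an interior point and at a boundary
point. These six computations draw on Hsu's multiplicative functional
\cite{Hsu}, an exit time estimate, the boundary estimates
$\E l_t=2\sqrt{t/\pi}+O(t)$ and $\E l_t^2=O(t)$, and the asymptotic formula
for $\II$ from \cite{W09}. The later treatments and extensions in
\cite{CT,W14,WW} also work with pointwise asymptotics.

We use none of these tools. The local time has size $\sqrt t$ only in a
layer of width $\sqrt t$, so after integration over the starting point its
contribution has order $t$, like that of the curvature. The coefficient of
$t$ is then given by Green's formula. It is the sum of a volume integral and
a boundary integral, and the two can be separated at the very end. Apart
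from the formulas of It\^o and Bochner, the only input is the classical
solvability of the heat equation under Neumann and Robin conditions, stated
in Section 2.

The idea of combining the two curvature bounds into one measure is not new.
For gradient drifts, Han \cite{Han} computed the measure-valued Ricci tensor
of a manifold with boundary and read off both bounds from it. For symmetric
semigroups, Sturm \cite{St} and Erbar, Rigoni, Sturm and Tamanini
\cite{ERST} proved that estimates of type (2) are equivalent to an
integrated Bochner inequality, and \cite{ERST} deduces local Poincar\'e and
log-Sobolev inequalities from it. In a setting without a local time term,
Kopfer and Sturm \cite{KS} pass from local Poincar\'e inequalities to
Bochner's inequality by means of test functions. Our contribution is an
elementary argument of this kind which starts from (5) or (7) and needs no
symmetry. No result of these papers is used.

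Section 2 proves $(1)\Rightarrow(2)$, and Section 3 proves the other
implications. The simplification lies in steps (c)--(e) of Section 3.

\section{Gradient estimate}

The estimate (2) goes back to Hsu \cite{Hsu}. Wang \cite{WR} gave a short
submartingale proof of it, together with the representation in Lemma
\ref{L1} below. Here we run the same Bochner computation through the maximum
principle, taking into account that $Z$ and $f$ are only $C^1$.

Let $C_N^\infty=\{f\in C^\infty(M):Nf|_{\partial M}=0\}$. We quote two facts
from the Schauder theory of linear parabolic equations; see
\cite[Chapter IV]{LSU} and \cite[Sections 3.1 and 5.1]{Lu}. These books
treat Euclidean domains, by a localization that applies equally to $M$. No
curvature assumption is involved.

\begin{enumerate}
\item[(I)] For $\theta\in\R$ and $h\in C(M)$, the problem
\[
\partial_tu=Lu,\qquad (Nu+\theta u)|_{\partial M}=0\quad(t>0),\qquad u_0=h
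\]
has a solution in $C([0,\infty)\times M)\cap C^{1,2}((0,\infty)\times M)$.
If $Z$ is smooth, then $u$ is smooth on
$(0,\infty)\times(M\setminus\partial M)$.
\item[(II)] If $\theta=0$ and $h\in C_N^\infty$, then
$u\in C^{1,2}([0,T]\times M)$ for every $T>0$. Its norm in this space is
bounded in terms of $M$, $T$, $h$ and an upper bound for $\|Z\|_{C^1}$.
\end{enumerate}

The geometry enters through two identities. The first is Bochner's formula,
\begin{equation}\label{Bo}
\tfrac12L|\nabla f|^2-\langle\nabla f,\nabla Lf\rangle
=\|\Hess_f\|_{HS}^2+(\Ric-\nabla Z)(\nabla f,\nabla f),\qquad f\in C^3.
\end{equation}
The second holds for $f\in C^2(M)$ with $Nf|_{\partial M}=0$.
Differentiating $\langle N,\nabla f\rangle=0$ along the tangent vector
$\nabla f$ gives
\begin{equation}\label{Bd}
\tfrac12N|\nabla f|^2=\Hess_f(N,\nabla f)=\II(\nabla f,\nabla f)
\quad\text{on }\partial M.
\end{equation}
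We fix a smooth function $\rho\ge0$ on $M$, with $|\nabla\rho|\le1$, which
near $\partial M$ is the distance to $\partial M$.

\begin{lem}\label{L1}
The solution in {\rm(I)} is
$u_t=P_t^\theta h:=\E[h(X_t)\e^{\theta l_t}]$.
\end{lem}

\begin{proof}
Let $\lambda=|\theta|$ and
$C=\max(\e^{\lambda\rho}L\e^{-\lambda\rho})$. Since $N\rho=1$, It\^o's
formula shows that $\exp[\lambda l_t-\lambda\rho(X_t)-Ct]$ is a positive
local supermartingale. Hence $\E\e^{\lambda l_t}<\infty$. The local
martingale $\e^{\theta l_s}u_{t-s}(X_s)$, $0\le s<t$, is dominated by a
multiple of $\e^{\lambda l_t}$, so its expectation is constant. Let
$s\uparrow t$.
\end{proof}

\begin{lem}\label{L2}
For $f\in C^1(M)$ and $\varepsilon>0$ there is $g\in C_N^\infty$ with
$|g-f|<\varepsilon$ and $|\nabla g|<|\nabla f|+\varepsilon$ on $M$. In
particular, $C_N^\infty$ is dense in $C(M)$. Moreover, every vector in
$T_x\partial M$ equals $\nabla g(x)$ for some $g\in C_N^\infty$.
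\end{lem}

\begin{proof}
We may assume that $f$ is smooth. For $\delta>0$ let
$g=f-\delta(1-\e^{-\rho/\delta})\langle\nabla f,\nabla\rho\rangle$. Then
$g=f+O(\delta)$ and
\[
\nabla g=\big(\nabla f-\e^{-\rho/\delta}\langle\nabla f,\nabla\rho\rangle
\nabla\rho\big)-\delta(1-\e^{-\rho/\delta})
\nabla\langle\nabla f,\nabla\rho\rangle.
\]
The first term has length at most $|\nabla f|$, and the second is
$O(\delta)$. On $\partial M$ the right side is the tangential part of
$\nabla f$. All the assertions follow.
\end{proof}

\begin{thm}\label{T2}
In Theorem $\ref{T}$, $(1)$ implies $(2)$.
\end{thm}

\begin{proof}
Let $f\in C^1(M)$ and $v_t=\e^{Kt}P_t^\sigma|\nabla f|\ge0$. By Lemma
\ref{L1},
\[
(\partial_t-L-K)v=0,\qquad (N+\sigma)v|_{\partial M}=0.
\]
For a large constant $C$, the function
$\psi_t=\exp[C(1+t)-(\sigma+1)\rho]$ satisfies
\[
\psi\ge1,\qquad(\partial_t-L-K)\psi>1,\qquad
(N+\sigma)\psi|_{\partial M}<0.
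\]

(a) \emph{Smoothing.} Fix $T,\varepsilon>0$ and take $g$ from Lemma
\ref{L2}. Let $u$ solve the Neumann problem for $\tilde L=\Delta+\tilde Z$
with $u_0=g$, where $\tilde Z$ is smooth. By (II) we can choose $\tilde Z$
so close to $Z$ that
\begin{equation}\label{close}
\|\tilde Z-Z\|_{C^1}\big(|\nabla u|+\|\Hess_u\|_{HS}\big)\le\varepsilon
\quad\text{on }[0,T]\times M.
\end{equation}
It\^o's formula gives
$P_tg-u_t=\int_0^tP_s(Z-\tilde Z)u_{t-s}\dd s$, so
$|P_tf-u_t|\le\varepsilon(1+t)$ for $t\le T$.

At interior points where $t>0$ and $\nabla u\ne0$, we have
$|\nabla|\nabla u||\le\|\Hess_u\|_{HS}$, and \eqref{Bo} for $\tilde L$ gives
\[
|\nabla u|\,(\tilde L-\partial_t)|\nabla u|
\ge(\Ric-\nabla\tilde Z)(\nabla u,\nabla u).
\]
Thus (1), \eqref{Bd} and \eqref{close} show that, where $0<t\le T$ and
$\nabla u\ne0$,
\[
(\partial_t-L-K)|\nabla u|\le\varepsilon\ \text{ in }M\setminus\partial M,
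\qquad (N+\sigma)|\nabla u|\ge0\ \text{ on }\partial M.
\]

(b) \emph{Comparison.} The continuous function
$D=|\nabla u|-v-\varepsilon\psi$ is negative at $t=0$. Suppose that it first
vanishes at time $t_0\le T$, at a point $x_0$. Then $D\le0$ on
$[0,t_0]\times M$, and $\nabla u\ne0$ at $(t_0,x_0)$. If
$x_0\in\partial M$, then $ND=(N+\sigma)D>0$ there, which is impossible at a
maximum. If $x_0$ is interior, then $(\partial_t-L-K)D<0$ there, although
$\partial_tD\ge0$, $LD\le0$ and $D=0$. Hence $D<0$ on $[0,T]\times M$.

It follows that, for $t\le T$ and any smooth curve $c:[0,1]\to M$,
\[
|P_tf(c_1)-P_tf(c_0)|\le2\varepsilon(1+t)
+\int_0^1(v_t+\varepsilon\psi_t)(c_r)\,|\dot c_r|\dd r.
\]
Let $\varepsilon\to0$. As $v_t$ is continuous, we obtain
$|\nabla P_tf|\le v_t$, which is (2).
\end{proof}

\section{Proof of Theorem \ref{T}}

Theorem \ref{T2} and the Cauchy--Schwarz inequality give
$(1)\Rightarrow(2)\Rightarrow(3)$. In steps (a) and (b) we prove
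\[
(2)\Rightarrow(4)\Rightarrow(5),\qquad(2)\Rightarrow(6)\Rightarrow(7),
\qquad(3)\Rightarrow(7).
\]
This is the usual interpolation, and the first two chains are obtained as in
\cite{W10}. Steps (c)--(e) show that each of (5) and (7) implies (1).

Let $\Phi$ be smooth and convex on an interval containing the range of $f$.
It\^o's formula for $\Phi(P_{t-s}f)(X_s)$ on $[0,t')$, with $t'\uparrow t$,
gives
\[
P_t\Phi(f)-\Phi(P_tf)
=\int_0^tP_s\big(\Phi''(P_{t-s}f)|\nabla P_{t-s}f|^2\big)\dd s.
\]
In particular, for $f,g\in C^1(M)$ with $g>0$,
\begin{equation}\label{int}
\Var_t(f)=2\int_0^tP_s|\nabla P_{t-s}f|^2\dd s,\qquad
\Ent_t(g)=\int_0^tP_s\frac{|\nabla P_{t-s}g|^2}{P_{t-s}g}\dd s.
\end{equation}
Also, by the Markov property,
\begin{equation}\label{Mar}
\E\Big[|\nabla f|^2(X_t)\int_0^t\e^{2\sigma(l_t-l_{t-s})+2Ks}\dd s\Big]
=\int_0^t\e^{2Ks}P_{t-s}P_s^{2\sigma}|\nabla f|^2\dd s.
\end{equation}

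\medskip
(a) $(2)\Rightarrow(4)\Rightarrow(5)$. Let $g=f^2+\varepsilon$, so that
$|\nabla g|\le2\sqrt g\,|\nabla f|$. By (2) and Cauchy--Schwarz,
\[
|\nabla P_sg|^2\le4\e^{2Ks}(P_sg)\,P_s^{2\sigma}|\nabla f|^2.
\]
Insert this in \eqref{int}, with $s$ and $t-s$ interchanged, and let
$\varepsilon\to0$. By \eqref{Mar} the result is (4). To get (5), apply (4)
to $1+\varepsilon f$ and use
$\Ent_t((1+\varepsilon f)^2)=2\varepsilon^2\Var_t(f)+o(\varepsilon^2)$.

\medskip
(b) $(2)\Rightarrow(6)\Rightarrow(7)$ and $(3)\Rightarrow(7)$. Let $f\ge0$
and $g=f+\varepsilon$. Apply (2) at time $s$ to $P_{t-s}g$. Cauchy--Schwarz
and the Markov property give
\[
\e^{-2Ks}|\nabla P_tg|\le
\Big(P_s\frac{|\nabla P_{t-s}g|^2}{P_{t-s}g}\Big)^{1/2}
\Big(\E\big[g(X_t)\e^{2\sigma l_s-2Ks}\big]\Big)^{1/2}.
\]
Integrate over $s\in(0,t)$, use Cauchy--Schwarz in $s$ and \eqref{int}, and
let $\varepsilon\to0$. This proves (6). Likewise, for any $f\in C^1(M)$, (3)
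gives
\[
\e^{-2Ks}|\nabla P_tf|\le\big(P_s|\nabla P_{t-s}f|^2\big)^{1/2}
\big(\E\e^{2\sigma l_s-2Ks}\big)^{1/2},
\]
and the same integration proves (7). Finally, (6) for $1+\varepsilon f$
yields (7), because
$\Ent_t(1+\varepsilon f)=\frac12\varepsilon^2\Var_t(f)+o(\varepsilon^2)$.

\medskip
(c) \emph{Integration against a test function.} Let $\mathrm dx$ and
$\mathrm dS$ be the volume and boundary measures. For $\phi\in C_N^\infty$
and $h\in C(M)$ put
\begin{gather*}
m(h)=\int_M\phi h\dd x,\qquad m_\partial(h)=\int_{\partial M}\phi h\dd S,\\
\nu(h)=\int_Mh\,\{\Delta\phi-\dv(\phi Z)\}\dd x
-\int_{\partial M}h\phi\langle Z,N\rangle\dd S.
\end{gather*}
All three functionals are continuous in the uniform norm. Green's formula
reads
\begin{equation}\label{Gr}
\nu(h)=m(Lh)+m_\partial(Nh),\qquad h\in C^2(M).
\end{equation}
Apply it to $P_r^\theta h$, which solves the problem in (I), and integrate
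in $r$:
\begin{equation}\label{weak}
m(P_t^\theta h)=m(h)+\int_0^t(\nu+\theta m_\partial)(P_r^\theta h)\dd r,
\qquad h\in C(M).
\end{equation}

Now fix $f,\phi\in C_N^\infty$ with $\phi\ge0$. Write
$w_t=|\nabla P_tf|^2$, $w=|\nabla f|^2$ and
\[
\alpha=\nu(w),\qquad\beta=2m(\langle\nabla f,\nabla Lf\rangle),\qquad
\kappa=2Km(w)+2\sigma m_\partial(w).
\]
We shall show that each of (5) and (7) implies
\begin{equation}\label{key}
\beta\le\alpha+\kappa.
\end{equation}
Below $t\downarrow0$, and all error terms are uniform in $s\in[0,t]$.

By (II), $P_tf\to f$ in $C^2(M)$ and $(P_tf-f)/t\to Lf$ uniformly. As
$NP_tf=Nf=0$, integration by parts produces no boundary terms, and
\begin{align*}
\frac{m(w_t)-m(w)}t
&=-\int_M\frac{P_tf-f}t\,\dv\big(\phi\nabla(P_tf+f)\big)\dd x\\
&\longrightarrow-2\int_MLf\,\dv(\phi\nabla f)\dd x=\beta.
\end{align*}
Next, $P_rw_s\to w$ uniformly as $r,s\to0$, since $P_r$ is a strongly
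continuous contraction semigroup on $C(M)$. So \eqref{weak} with $\theta=0$
gives
\[
m(P_{t-s}w_s)=m(w)+s\beta+(t-s)\alpha+o(t).
\]
By \eqref{int}, $V_t:=\Var_t(f)/(2t)$ is the average of $P_{t-s}w_s$ over
$s\in[0,t]$. Hence $V_t\to w$ uniformly, and
\begin{equation}\label{exp}
m(w_t)=m(w)+t\beta+o(t),\qquad
m(V_t)=m(w)+\frac t2(\alpha+\beta)+o(t).
\end{equation}

\medskip
(d1) $(5)\Rightarrow\eqref{key}$. By \eqref{Mar}, (5) says that $V_t$ is at
most the average of $\e^{2Ks}P_{t-s}P_s^{2\sigma}w$ over $s\in[0,t]$. Since
$P_rP_s^{2\sigma}w\to w$ uniformly as $r,s\to0$, two applications of
\eqref{weak} give
\[
m\big(\e^{2Ks}P_{t-s}P_s^{2\sigma}w\big)=m(w)+t\alpha+s\kappa+o(t).
\]
Averaging and comparing with \eqref{exp}, we find
$\frac12(\alpha+\beta)\le\alpha+\frac12\kappa$. This is \eqref{key}.

\medskip
(d2) $(7)\Rightarrow\eqref{key}$. With
$q_s=\E\e^{2\sigma l_s}-1=P_s^{2\sigma}1-1$, (7) reads
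\begin{equation}\label{seven}
w_t\le\frac t{\gamma_t}V_t
+\frac t{\gamma_t^2}\int_0^t\e^{-2Ks}V_t\,q_s\dd s.
\end{equation}
Use \eqref{weak} with $h=1$ and with any $\chi\in C_N^\infty$ in place of
$\phi$. Since $\nu(1)=0$ by \eqref{Gr},
\[
\lim_{s\downarrow0}\frac1s\int_M\chi q_s\dd x
=2\sigma\int_{\partial M}\chi\dd S.
\]
As $q_s$ does not change sign, the case $\chi=1$ shows that
$\|q_s\|_{L^1}=O(s)$. By density, the limit therefore holds for all
$\chi\in C(M)$. Taking $\chi=\phi w$ and recalling that $V_t\to w$
uniformly, we get
\[
m(V_tq_s)=2\sigma s\,m_\partial(w)+o(t).
\]
Now apply $m$ to \eqref{seven}. By \eqref{exp} and
$t/\gamma_t=1+Kt+o(t)$, the terms of order $t$ give
\[
\beta\le\tfrac12(\alpha+\beta)+Km(w)+\sigma m_\partial(w)
=\tfrac12(\alpha+\beta+\kappa),
\]
which is again \eqref{key}.

\medskip
(e) $\eqref{key}\Rightarrow(1)$. By \eqref{Gr},
$\alpha=m(Lw)+m_\partial(Nw)$. So \eqref{Bo} and \eqref{Bd} turn
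\eqref{key} into
\[
\int_M\phi A_f\dd x+\int_{\partial M}\phi B_f\dd S\ge0,
\]
where
\begin{align*}
A_f&=\|\Hess_f\|_{HS}^2+(\Ric-\nabla Z)(\nabla f,\nabla f)+K|\nabla f|^2,\\
B_f&=\II(\nabla f,\nabla f)+\sigma|\nabla f|^2.
\end{align*}
This holds for every nonnegative $\phi\in C_N^\infty$, and hence, by Lemma
\ref{L2}, for every nonnegative $\phi\in C(M)$. Thus the measure
$A_f\dd x+B_f\dd S$ is nonnegative. Its two parts are mutually singular and
have continuous densities. Therefore $A_f\ge0$ on $M$ and $B_f\ge0$ on
$\partial M$, for every $f\in C_N^\infty$.

The last assertion of Lemma \ref{L2} now gives $\II\ge-\sigma$. At an
interior point $x$, take $f$ supported away from $\partial M$ and linear in
normal coordinates near $x$. Then $\Hess_f(x)=0$ while $\nabla f(x)$ is
arbitrary, so $\Ric-\nabla Z\ge-K$ at $x$. By continuity this holds on all
of $M$, and (1) is proved. \qed

\end{document}
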